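\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\sq}{\sqsubseteq}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\MCA}{\mathrm{MCA}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\LNI}{\mathrm{LNI}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\MExt}{\mathrm{Ext}_{\Box}}
\newcommand{\Kra}{Kraj\'{\i}\v{c}ek}

\begin{document}

\title{Consistency and Paradox in Modal Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Unrestricted comprehension can be read as a claim about knowledge: for every
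property there is a set whose known members and known non-members are those of
the property. \Kra's \emph{modal set theory} MST is founded on this reading,
formalized in the modal logic~T. The consistency of its comprehension scheme has
been an open problem since the 1980s. We prove that the scheme is consistent, even
together with the Barcan formula, the necessity of distinctness, and modal
extensionality. The model has a parallel in the algorithmic logic of Aitken and
Barrett: a set is a procedure that need not answer, and a statement is known when
it follows from a finite record of what has been verified. The first part of the
paper constructs this model and two others, one for classical extensionality and
one for the logic~S4. The second part identifies nearby principles that bring the
paradoxes back.
\end{abstract}
\maketitle


\section{Introduction}\label{s1}

A property and the set that it determines are ordinarily required to agree on every
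object. Russell's paradox shows that, in classical logic, this cannot be required
of every property. One may respond by admitting fewer properties, as the standard
set theories do, or by weakening the logic. A third response keeps all the
properties and all of classical logic, and asks for less agreement. The set need
only match the property in those cases where the answer is \emph{known}.

This third response is the basis of the modal set theory MST, announced by \Kra\ in
1983 and developed in \cite{kra87} and~\cite{kra88}. Its comprehension scheme
supplies, for each formula $\varphi$, a set whose known members are the objects
known to satisfy $\varphi$, and whose known non-members are the objects known not
to. The formula is arbitrary. It may quantify over all sets, contain parameters,
and speak of knowledge. Moreover, the axioms of the theory are themselves known.
Russell's argument now shows only that it is unknown whether a certain set belongs
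to itself.

\Kra\ developed arithmetic in this setting and proved several partial consistency
results. He also showed that the scheme is contradictory when knowledge obeys the
modal logic S5. For the intended logic T the question of consistency remained.
Thirty years later Fritz, Lederman, Liu, and Scott~\cite{flls} reported that it
appeared to be open even for the comprehension scheme alone, and we know of no
subsequent solution.\footnote{The paper \cite{flls} settles the consistency of a
number of other modal comprehension principles. For the older type-free theories
with partial or modal membership, see \cite{gilmore} and~\cite{feferman}.}

In this paper we prove that the scheme is consistent. It remains so when the Barcan
formula, the necessity of distinctness, and modal extensionality are all added
(Theorem~\ref{main}). Classical extensionality can be had instead, if and only if
one gives up the necessity of distinctness
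(Corollary~\ref{classify}).\footnote{Our theorems concern the axioms as displayed
in Section~\ref{s2}. Rather than reproduce one list of side axioms, we treat each
form of extensionality with and without the other two principles. It then does not
matter which of these are counted as part of MST and which as additions to it.}
Without the Barcan formula, the logic can be strengthened to S4
(Theorem~\ref{s4thm}), but not to S4.2 (Theorem~\ref{s42}).

Our construction has a parallel in the \emph{algorithmic logic} of Aitken and
Barrett~\cite{ab}. The predicates of that logic are procedures, which may answer
yes, answer no, or fail to answer. Its conditional expresses deducibility relative
to a library of rules, and procedures are free to consult this very notion of
deducibility. Verified facts about procedures may always be used in deductions. By
contrast, certain principles that are true of a library turn paradoxical once they
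are put into it. We draw the same line for sets. The answers that a set gives will
be known. The fact that the set is a witness to a given instance of comprehension
will be true, but in general unknown.\footnote{We borrow the reading of knowledge as consequence from verified facts, and the words
\emph{rule} and \emph{library} from~\cite{ab}, but no theorems. Our rules need not
be recursive, and our notion of consequence is semantic. We also use three standard
devices: monotone iteration, as in Gilmore~\cite{gilmore} and Kripke~\cite{kripke};
extension axioms like those of the random graph; and the construction of
existentially closed structures. For the last two see~\cite{hodges}.}


\section{Modal Set Theory}\label{s2}

The language is that of first-order logic with $=$ and $\in$, together with an
operator~$\Box$, read as \emph{it is known that}. As usual $\Diamond$ is
$\neg\Box\neg$. The logic T consists of classical first-order logic with identity,
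applied to all formulas of this language, the schemes
$$
\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)
\qquad\text{and}\qquad \Box\varphi\to\varphi,
$$
and the rule of necessitation, which passes from $\varphi$ to $\Box\varphi$. In a
theory over T, necessitation and generalization apply to all theorems, including
the nonlogical axioms. Identicals may be substituted under $\Box$, so
$x=y\to\Box\,x=y$ is a theorem. The logic S4 adds the scheme
$\Box\varphi\to\Box\Box\varphi$.

\Kra's \emph{modal comprehension scheme} is
\begin{equation}\tag{$\MCA$}
\exists y\,\forall t\,\bigl[(\Box\, t\in y\leftrightarrow\Box\varphi)\wedge
(\Box\, t\notin y\leftrightarrow\Box\neg\varphi)\bigr],
\end{equation}
where $\varphi$ is any formula in which $y$ is not free. We call such a $y$ a
\emph{witness} for~$\varphi$. There are two natural forms of extensionality, one
modal and one classical:
\begin{gather}
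\forall t\,\bigl[(\Box\, t\in x\leftrightarrow\Box\, t\in y)\wedge
(\Box\, t\notin x\leftrightarrow\Box\, t\notin y)\bigr]\to x=y,\tag{$\MExt$}\\
\forall t\,(t\in x\leftrightarrow t\in y)\to x=y.\tag{$\Ext$}
\end{gather}
The first makes witnesses unique. Each implies the weaker principle that sets known
to be coextensive are equal. Finally there are the Barcan formula and the necessity
of distinctness:
\begin{gather}
\forall x\,\Box\varphi\to\Box\,\forall x\,\varphi,\tag{$\BF$}\\
x\ne y\to\Box\, x\neq y.\tag{$\LNI$}
\end{gather}

Any attempt to build a model meets a circle. What is known depends on which sets
exist, and which sets must exist depends on what is known. Since $\varphi$ may
contain $\neg\Box$, the dependence is not monotone.

We break the circle as follows. Each finite list of sets will have a finite
\emph{record}, and a statement about the list will be known when it is true of
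every list that fits the record. However complicated the statement may be, this
makes knowledge of it a monotone function of the record. There are only countably
many records, so we can provide a set for \emph{every} monotone function before any
modal formula has been interpreted. Most of the work lies in finding a notion of
record that is compatible with both $\BF$ and $\MExt$.


\section{Conventions for Tables}\label{s3}

We work in ZFC, and write $\fc$ for the cardinality of the continuum.

There are three \emph{values}: the \emph{answers} $0$ and $1$, and the value $*$,
which stands for no answer. Write $i\sq j$ if $i=*$ or $i=j$. Functions into
$\{0,1,*\}$ are ordered pointwise. An increasing sequence of such functions is
eventually constant at each argument, and so has a limit.

A \emph{table} on a set $A$ is a function $v:A\times A\to\{0,1,*\}$. Think of
$v(t,y)$ as the response of $y$ when asked whether $t$ is a member. The function
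$t\mapsto v(t,y)$ is the \emph{column} of~$y$. A table is \emph{total} if it omits
the value $*$, and \emph{extensional} if distinct elements have distinct columns.
A map $h$ from $(A,v)$ to $(A',v')$ \emph{preserves answers} if
$v(x,y)\sq v'(hx,hy)$ for all $x,y\in A$. Subsets always carry the induced
structure. We write $\bar a$ for a finite list, possibly empty, and $h\bar a$ for
its image under~$h$.


\section{Knowledge}\label{s4}

All three of our models interpret $\Box$ in the same
way.\footnote{This is a simple form of counterpart semantics. Compare the
metaframes of \cite{ss} and the topological semantics of~\cite{ak}.}

\begin{definition}\label{frame}
A \emph{frame} consists of a nonempty set $D$, a total table $e$ on $D$, a family
of finite subsets of $D$ called \emph{closed sets}, and, for each closed set $A$, a
collection of maps $A\to D$ called \emph{readings} of~$A$. We require that every
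finite subset of $D$ lie in a closed set, that the inclusion map of a closed set be
a reading, and that the restriction of a reading to a closed subset be a reading.
\end{definition}

\begin{definition}\label{truth}
Truth in a frame is defined by induction on formulas. The formula $a\in b$ is true
if $e(a,b)=1$. Identity, the connectives, and the quantifiers have their classical
meaning over~$D$. A closed set $A$ \emph{establishes} $\varphi(\bar a)$ if $A$
contains the values $\bar a$ of the free variables and $\varphi(h\bar a)$ is true
for every reading $h$ of~$A$. The formula $\Box\varphi(\bar a)$ is true if some
closed set establishes $\varphi(\bar a)$. A formula is \emph{valid} if it is true
for all values of its free variables.

Let $\val{\varphi(\bar a)}$ be $1$ if $\Box\varphi(\bar a)$ is true, $0$ if
$\Box\neg\varphi(\bar a)$ is true, and $*$ otherwise.
\end{definition}

Since inclusions are readings, whatever is established is true. In particular
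$\val{\varphi(\bar a)}$ is well defined. Since readings restrict, whatever $A$
establishes is established by every closed superset of~$A$.

\begin{proposition}[Soundness]\label{sound}
A theory over {\rm T} whose additional axioms are valid in some frame is
consistent.
\end{proposition}

\begin{proof}
First, substituting a variable $z$ for $x$, where $z$ is free for $x$, has the same
effect on truth as giving $x$ the value of $z$. This follows by induction on
formulas. In the case of $\Box$, both sides may be tested on closed sets that
contain the values of all the variables concerned, and giving $x$ the value of $z$
commutes with applying a reading. So the classical axioms for quantifiers and
identity are valid. The classical rules clearly preserve validity.

If $A$ establishes $\varphi\to\psi$ and $B$ establishes $\varphi$, then any closed
set containing $A\cup B$ establishes $\psi$. We have seen that
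$\Box\varphi\to\varphi$ is valid. If $\varphi$ is valid, then any closed set
containing $\bar a$ establishes $\varphi(\bar a)$, so $\Box\varphi$ is valid. Thus
every theorem is valid, while $x\neq x$ is not.
\end{proof}

\begin{definition}
A frame has the \emph{forth property} if every reading of a closed set extends to a
reading of any given closed superset. It has the \emph{back property} if, for each
reading $h$ and each $d\in D$, some reading extends $h$ and has $d$ in its range.
\end{definition}

\begin{proposition}\label{extras}
The following hold in any frame.
\begin{list}{}{}
\item[(i)] Given the forth property, if $\Box\varphi(\bar a)$ is true then every
closed set containing $\bar a$ establishes $\varphi(\bar a)$.
\item[(ii)] Given the forth and back properties, $\BF$ is valid.
\item[(iii)] If all readings are injective, then $\LNI$ is valid.
\item[(iv)] If all finite sets are closed and composites of readings are readings,
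then $\Box\varphi\to\Box\Box\varphi$ is valid.
\end{list}
\end{proposition}

\begin{proof}
$(i)$ Let $A$ be closed and contain $\bar a$. Some closed $B\supseteq A$
establishes $\varphi(\bar a)$, and every reading of $A$ extends to~$B$.

$(ii)$ Suppose $\forall x\,\Box\varphi(x,\bar a)$ is true. Let $A$ be a closed set
containing $\bar a$, let $h$ be a reading of $A$, and let $d\in D$. Extend $h$ to a
reading of a closed set $B$ that sends some $t\in B$ to $d$. By Part~$(i)$, $B$
establishes $\varphi(t,\bar a)$, so $\varphi(d,h\bar a)$ is true. Thus $A$
establishes $\forall x\,\varphi(x,\bar a)$.

$(iii)$ If $a\neq b$, any closed set containing both establishes $a\ne b$.

$(iv)$ If $A$ establishes $\varphi(\bar a)$ and $h$ is a reading of $A$, then
$h(A)$ establishes $\varphi(h\bar a)$. So $A$ establishes $\Box\varphi(\bar a)$.
\end{proof}

The next proposition merely restates two of the axioms.

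\begin{proposition}\label{criterion}
Suppose $v$ is a table on $D$ with $\val{t\in y}=v(t,y)$ for all $t$ and~$y$. If
every function $t\mapsto\val{\varphi(t,\bar a)}$ is a column of $v$, then $\MCA$ is
valid. If $v$ is extensional, then $\MExt$ is valid.
\end{proposition}


\section{Records}\label{s5}

One might expect a record to be just a finite table. The Barcan formula demands
more. If each object is known not to belong to $y$, then $y$ is known to be empty,
and no finite table says this. So a record will also state default answers for the
objects that it does not mention. There will be one default for each of two colors.

\begin{definition}\label{record}
A \emph{record} is a set $A$ with a table $v$ and the following further data. Every
element $x$ has a \emph{color} $\chi(x)\in\{0,1\}$. Some elements $y$ have a
\emph{profile}, which is a pair of values $(\mu_0(y),\mu_1(y))$ such that
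\begin{equation}\label{admissible}
\mu_1(y)\sq\chi(y).
\end{equation}
Elements without a profile are called \emph{blanks}.
\end{definition}

\begin{definition}\label{morphism}
A \emph{morphism} of records is an injection $h:A\to B$ such that
\begin{list}{}{}
\item[(M1)] $h$ preserves colors and answers,
\item[(M2)] if $y\in A$ has a profile, then $hy$ has the same profile, and
\item[(M3)] if $y\in A$ has a profile and $x\in B\setminus h(A)$, then
$\mu_{\chi(x)}(y)\sq v(x,hy)$.
\end{list}
\end{definition}

A morphism may send a blank to an element that has a profile.

\begin{lemma}\label{compose}
If $h:A\to B$ and $g:B\to C$ are morphisms, then so is $gh$.
\end{lemma}

\begin{proof}
Only (M3) needs comment. Let $y\in A$ have a profile and let
$x\in C\setminus gh(A)$. If $x\notin g(B)$, use (M3) for $g$. Otherwise $x=gx'$ with
$x'\notin h(A)$, and $\mu_{\chi(x)}(y)\sq v(x',hy)\sq v(x,ghy)$.
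\end{proof}

\begin{definition}\label{plus}
Let $A$ be a record and $k$ a color. The record $A+k$ is obtained by adding one new
blank $o$ of color $k$. We put $v(o,y)=\mu_k(y)$ if $y\in A$ has a profile. All
other entries involving $o$ are~$*$.
\end{definition}


\section{Rules and Libraries}\label{s6}

\begin{definition}\label{rule}
A \emph{rule} $F$ of arity $n$ assigns a value $F(A,t,\bar a)$ to each finite record
$A$, element $t\in A$, and list $\bar a\in A^n$, in such a way that
$$
F(A,t,\bar a)\sq F(B,ht,h\bar a)
$$
for every morphism $h:A\to B$ of finite records. A \emph{program} over a set $D$ is
a pair $(F,\bar a)$ consisting of a rule and a list of \emph{parameters} from $D$
of the appropriate length.
\end{definition}

A rule is invariant under isomorphism, so we regard it as a function on a countable
set of isomorphism types. Hence there are at most $\fc$ rules.

For the back property we need many objects about which almost nothing is known.
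Empty columns would be ideal, but $\MExt$ allows only one of them. We use columns
with a single answer instead, and this answer is the color of the object.

Fix a set $U$ of size $\fc$ containing no ordinals. Give each $u\in U$ a color and a
\emph{reserve profile}, so that every combination allowed by \eqref{admissible}
occurs $\fc$ times and no other occurs. Reserve profiles play no part until
Section~\ref{s8}. Fix also an injection $p:U\to U$ that has no fixed points and
takes only values of color~$1$. (Let $U_0$ be the set of elements of color $0$,
split the rest into sets $U_1,U_2,\ldots$ of size $\fc$, and map each $U_n$
bijectively to $U_{n+1}$.)

Suppose that $\lambda$ is an ordinal and that each $y<\lambda$ has been given a
program $\pi_y=(F_y,\bar a_y)$ over $U\cup y$. Call a finite subset of
$U\cup\lambda$ \emph{closed} if it contains the parameters of each of its ordinals.
By induction on ordinals, every finite set or list $X$ lies in a least closed
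set~$\cl(X)$. If $U\cup\lambda$ is also a record, then the \emph{output} of a
program $\pi=(F,\bar a)$ on an element $t$ is
$$
\pi(t)=F\bigl(\cl(t,\bar a),t,\bar a\bigr).
$$

\begin{definition}\label{library}
A \emph{library} is a record $D=U\cup\lambda$, where $\lambda<\fc^+$, together with
programs as above. The elements of $U$ are blanks with their given colors, and the
ordinals have profiles. We require that
\begin{list}{}{}
\item[(L1)] for $u\in U$, $v(t,u)$ is $\chi(u)$ if $t=p(u)$, and is $*$ otherwise,
\item[(L2)] $\mu_k(y)=F_y(\cl(\bar a_y)+k,\,o,\,\bar a_y)$ for $y<\lambda$ and $k=0,1$,
\item[(L3)] $v(t,y)=\pi_y(t)$ for $y<\lambda$ and $t\in D$, and
\item[(L4)] $v$ is extensional.
\end{list}
\end{definition}

\begin{definition}
A blank $u$ of a library is \emph{foreign} to a finite set $A$ if $u\notin A$,
$p(u)\notin A$, and $u\notin p(A\cap U)$.
\end{definition}

All but finitely many blanks are foreign to $A$. The following lemma shows that
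profiles do give default answers.

\begin{lemma}\label{default}
Let $A$ be a closed set in a library, let $y\in A$ be an ordinal, and let
$t\notin A$. Then $\mu_{\chi(t)}(y)\sq v(t,y)$. Equality holds if $t$ is a blank
foreign to~$A$.
\end{lemma}

\begin{proof}
We use induction on $y$, for all $A$ and $t$ at once. Let $B=\cl(\bar a_y)$ and
$k=\chi(t)$. Then $B\subseteq A$, and the ordinals in $B$ are less than $y$. Let
$j:B+k\to\cl(t,\bar a_y)$ fix $B$ and send $o$ to $t$. By the induction hypothesis,
$\mu_{\chi(x)}(b)\sq v(x,b)$ for every ordinal $b\in B$ and every $x\notin B$. The
case $x=t$ shows that $j$ preserves answers, and the other cases give (M3). So $j$
is a morphism. By (L2), (L3), and Definition~\ref{rule}, $\mu_k(y)\sq v(t,y)$.

If $t$ is a blank foreign to $A$, then it is foreign to $B$, and
$\cl(t,\bar a_y)=B\cup\{t\}$. By (L1) and the induction hypothesis, $j$ is an
isomorphism. So equality holds.
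\end{proof}

\begin{corollary}\label{inclusion}
Let $A$ be a closed set in a library $D$.
\begin{list}{}{}
\item[(i)] The inclusion of $A$ in $D$, or in any closed superset, is a morphism.
\item[(ii)] If $u$ is a blank foreign to $A$, then $A\cup\{u\}$ is closed, and it is
the record $A+\chi(u)$ with $u$ in the role of~$o$.
\end{list}
\end{corollary}


\section{Complete Libraries}\label{s7}

\begin{definition}
A library $D'$ \emph{extends} a library $D$ if $D$ is a subrecord of $D'$ and the
ordinals of $D$ have the same programs in both. A library $D$ is \emph{complete}
if, for every program $\pi$ over $D$, the function $t\mapsto\pi(t)$ is a column
of~$D$.
\end{definition}

Passing to an extension changes no entry of the table and no output. So two columns
that have been seen to differ will always differ. We preserve extensionality by
admitting a new program only when it has been seen to differ from all the columns
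already present.

\begin{lemma}\label{append}
Let $\pi$ be a program over a library $D$, and suppose that $t\mapsto\pi(t)$ is not
a column of $D$. Then some extension of $D$ has an element with program~$\pi$.
\end{lemma}

\begin{proof}
Let $D=U\cup\lambda$. Add the element $y=\lambda$ with program $\pi$. Define its
profile by (L2), and choose its color to satisfy \eqref{admissible}. Put
$v(t,y)=\pi(t)$ for $t\in D$, and $v(y,u)=*$ for $u\in U$.

It remains to define $v(y,x)$ for ordinals $x\le\lambda$. This is where
self-application occurs. Any function $r:\lambda+1\to\{0,1,*\}$ gives a record $D_r$
on $D\cup\{y\}$ if we put $v(y,x)=r(x)$. Let $\Gamma(r)(x)$ be the output $\pi_x(y)$
computed in~$D_r$. If $r\sq r'$, then the identity map on $\cl(y,\bar a_x)$ is a
morphism from the record induced by $D_r$ to the record induced by $D_{r'}$. Hence
$\Gamma(r)\sq\Gamma(r')$. Let $r_0$ be constantly $*$, let $r_{n+1}=\Gamma(r_n)$,
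and let $r$ be the limit of this increasing sequence. Each $\Gamma(r)(x)$ depends
on only finitely many values of $r$, so $\Gamma(r)=r$.

The record $D_r$ satisfies (L1) and (L2). It satisfies (L3) for $t=y$ because
$\Gamma(r)=r$, and for $t\in D$ because $\cl(t,\bar a_x)\subseteq D$ for all
$x\le\lambda$. Any two of its columns already differ on $D$, which gives (L4).
\end{proof}

\begin{theorem}\label{complete}
There is a complete library.
\end{theorem}

\begin{proof}
The set $U$, with the table given by (L1), is a library because $p$ is injective.
The union of a nonempty chain of at most $\fc$ libraries is a library.

Say that $D$ \emph{settles} a program $\pi$ over $D$ if either some element of $D$
has program $\pi$, or no extension of $D$ has such an element. Plainly $D$ has an
extension that settles $\pi$, and a settled program stays settled in all further
extensions. There are at most $\fc$ programs over $D$. Treating them in turn, and
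taking unions at limits, we obtain an extension that settles all of them. Starting
from $U$, do this $\omega$ times, and let $D$ be the union. Then $D$ settles every
program over~$D$.

Let $\pi$ be such a program. If some $y\in D$ has program $\pi$, then
$t\mapsto\pi(t)$ is the column of $y$ by (L3). If not, then no extension of $D$ has
an element with program $\pi$, so $t\mapsto\pi(t)$ is a column by
Lemma~\ref{append}.
\end{proof}


\section{Membership}\label{s8}

In this section and the next, fix a complete library $D$ with table $v$. This table
will describe known membership. Actual membership will be a total table $e$ that
fills the gaps in $v$ in as many ways as possible.

Let $D^*$ be the record with the same elements and colors as $D$, and with the table
$e$ to be chosen below, in which the ordinals keep their profiles and the elements
of $U$ receive their reserve profiles. From now on $\mu$ refers to $D^*$, so it is
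defined on every element.

\begin{definition}\label{request}
A \emph{request} consists of a finite set $B\subseteq D$, a finite set $C$ of new
points with colors and profiles satisfying \eqref{admissible}, and a function
$f:(B\cup C)^2\setminus B^2\to\{0,1\}$ such that
\begin{equation}\label{req}
\mu_{\chi(c)}(b)\sq f(c,b)\qquad\text{for all } c\in C \text{ and } b\in B.
\end{equation}
A total table $e$ on $D$ \emph{meets} the request if $C$ can be identified with a
subset of $D\setminus B$, respecting colors and profiles, so that $e$ agrees with
$f$ and
\begin{equation}\label{met}
\mu_{\chi(x)}(c)\sq e(x,c)\qquad\text{for all } c\in C \text{ and } x\notin B\cup C.
\end{equation}
\end{definition}

\begin{proposition}\label{generic}
There is a total table $e$ with $v\sq e$ that meets every request.
\end{proposition}

\begin{proof}
Up to renaming of new points there are $\fc$ requests. List them as
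$(B_\xi,C_\xi,f_\xi)$ for $\xi<\fc$. At step $\xi$, identify the points of $C_\xi$,
one at a time, with elements of $U$ that have the required colors and reserve
profiles. Choose each one outside all the sets $B_\eta\cup C_\eta$ with $\eta<\xi$,
foreign to $\cl(B_\xi)$, and foreign to the part of $C_\xi$ already chosen. Fewer
than $\fc$ candidates are excluded, so this is possible. Then let $e$ agree with
$f_\xi$ on its domain. Every pair assigned at step $\xi$ has a coordinate in
$C_\xi$, so it was not assigned earlier. If a pair $(x,y)$ is never assigned, let
$e(x,y)$ be the first of the values $v(x,y)$, $\mu_{\chi(x)}(y)$, $0$ that is
not~$*$.

We check that $v\sq e$ on the pairs assigned at step $\xi$. If $c\in C_\xi$ and
$b\in B_\xi$ is an ordinal, then $v(c,b)=\mu_{\chi(c)}(b)\sq f_\xi(c,b)$ by
Lemma~\ref{default} and~\eqref{req}. On all the other pairs $v$ is $*$, by (L1) and
the choice of~$C_\xi$.

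It remains to check \eqref{met}. Let $c\in C_\xi$ and $x\notin B_\xi\cup C_\xi$. If
$(x,c)$ is assigned at step $\eta$, then $\eta>\xi$, so $c\in B_\eta$ and
$x\in C_\eta$. In this case \eqref{req} applies. Suppose that $(x,c)$ is never
assigned. If $x=p(c)$, then $\chi(x)=1$ and $e(x,c)=\chi(c)$, so \eqref{admissible}
applies. Otherwise $v(x,c)=*$, and \eqref{met} holds by the definition of~$e$.
\end{proof}

Fix such a table $e$. The identity map $D\to D^*$ is then a morphism.

\begin{lemma}\label{universal}
Every finite record has a morphism into $D^*$.
\end{lemma}

\begin{proof}
Let $B$ be empty, let $C$ be a copy of the record with its blanks given the profile
$(*,*)$, and let $f$ be any total table above its table. An identification that
meets this request is a morphism, with (M3) supplied by~\eqref{met}.
\end{proof}


\section{Consistency}\label{s9}

\begin{definition}\label{mainframe}
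A \emph{reading} of a closed set $A\subseteq D$ is a morphism $A\to D^*$, where $A$
carries the record induced by the library~$D$.
\end{definition}

By Lemma~\ref{compose} and Corollary~\ref{inclusion}$(i)$, inclusions are readings
and readings restrict to readings. So $D$, with the table $e$, is now a frame.

\begin{lemma}\label{forth}
This frame has the forth property.
\end{lemma}

\begin{proof}
Let $A\subseteq A'$ be closed and let $h$ be a reading of $A$. Let $B=h(A)$. Let $C$
be a set of new points copying $A'\setminus A$, with the same colors. The copies of
ordinals keep their profiles, and the copies of blanks get the profile $(*,*)$.
Extend $h$ to the evident bijection $h':A'\to B\cup C$.

We seek a function $f$ satisfying \eqref{req} such that $v(x,y)\sq f(h'x,h'y)$
whenever $x,y\in A'$ are not both in $A$. The only pairs subject to two demands are
the pairs $(h'x,ha)$ with $x\in A'\setminus A$ and $a\in A$. There $f$ must lie
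above both $v(x,a)$ and $\mu_{\chi(x)}(ha)$. If $a$ is an ordinal, then
$$
\mu_{\chi(x)}(ha)=\mu_{\chi(x)}(a)\sq v(x,a)
$$
by Lemma~\ref{default}. If $a$ is a blank and $v(x,a)\neq *$, then $x=p(a)$. So
$\chi(x)=1$, and \eqref{admissible} gives
$$
\mu_{\chi(x)}(ha)\sq\chi(ha)=\chi(a)=v(x,a).
$$
Thus the demands never conflict, and $f$ exists.

Meeting the request $(B,C,f)$ turns $h'$ into an injection $A'\to D^*$ that
satisfies (M1) and (M2). Condition (M3) holds for $y\in A$ because it holds for
$h$, and for $y\in A'\setminus A$ by~\eqref{met}.
\end{proof}

\begin{lemma}\label{back}
This frame has the back property.
\end{lemma}

\begin{proof}
Let $h$ be a reading of $A$. We may assume $d\notin h(A)$. Choose a blank $u$ of
color $\chi(d)$ foreign to $A$, and extend $h$ by sending $u$ to $d$. By
Corollary~\ref{inclusion}$(ii)$, the set $A\cup\{u\}$ is closed, and its only
answers involving $u$ have the form $v(u,y)=\mu_{\chi(d)}(y)$ with $y\in A$ an
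ordinal. These are preserved, by (M3) for $h$. The other conditions are inherited
from~$h$.
\end{proof}

\begin{lemma}\label{atomic}
For all $t,y\in D$ we have $\val{t\in y}=v(t,y)$.
\end{lemma}

\begin{proof}
Readings preserve answers, so this holds when $v(t,y)\neq *$. Suppose $v(t,y)=*$.
Let $A$ be any closed set containing $t$ and $y$, and let $i\in\{0,1\}$. Form the
record $A_i$ by changing the entry at $(t,y)$ to $i$. The identity map $A\to A_i$ is
a morphism. Composing it with a morphism from Lemma~\ref{universal} gives a reading
$h$ of $A$ with $e(ht,hy)=i$. So $A$ establishes neither $t\in y$ nor $t\notin y$.
\end{proof}

\begin{theorem}\label{main}
The theory $\MCA+\MExt+\BF+\LNI$ is consistent over~{\rm T}.
\end{theorem}

\begin{proof}
By Proposition~\ref{sound}, it is enough to show that the axioms are valid in our
frame. For $\BF$ and $\LNI$, use Proposition~\ref{extras} with Lemmas~\ref{forth}
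and~\ref{back}. For $\MExt$, use Proposition~\ref{criterion} with
Lemma~\ref{atomic} and~(L4).

Now let $\varphi(t,\bar x)$ be any formula. For a finite record $A$ and $t,\bar a$
in $A$, define
$$
F_\varphi(A,t,\bar a)=
\begin{cases}
1&\text{if $\varphi(ht,h\bar a)$ is true for every morphism $h:A\to D^*$,}\\
0&\text{if $\varphi(ht,h\bar a)$ is false for every morphism $h:A\to D^*$,}\\
*&\text{otherwise.}
\end{cases}
$$
The first two cases are exclusive by Lemma~\ref{universal}, and $F_\varphi$ is a
rule by Lemma~\ref{compose}. Given $\bar a$ in $D$, let $\pi$ be the program
$(F_\varphi,\bar a)$. By Proposition~\ref{extras}$(i)$, for every $t\in D$,
$$
\val{\varphi(t,\bar a)}=F_\varphi\bigl(\cl(t,\bar a),t,\bar a\bigr)=\pi(t).
$$
Since $D$ is complete, this function of $t$ is a column of $v$. So $\MCA$ is valid
by Proposition~\ref{criterion}.
\end{proof}

\begin{remark}
The rule $F_\varphi$ is defined from truth in the finished frame, and yet the
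library was built first. There is no circularity here. Definition~\ref{rule}
mentions neither formulas nor frames, and Theorem~\ref{complete} provides for all
rules.
\end{remark}


\section{Classical Extensionality}\label{s10}

One might hope to add $\Ext$ to the theory of Theorem~\ref{main}.
Section~\ref{s12} will show that $\LNI$ stands in the way. Here we remove that
obstacle by allowing a reading to identify a blank with another object. Colors and
profiles are no longer needed.

\begin{definition}\label{pattern}
A \emph{pattern} is a set $A$ with a table $v$, two distinct elements $o_0$ and
$o_1$, and a set of other elements called \emph{blanks}, such that for all
$x,y\in A$, all blanks $u$, and $i=0,1$,
\begin{list}{}{}
\item[(P1)] $v(x,o_i)=i$ and $v(x,u)=*$, and
\item[(P2)] if $v(u,y)=i$, then $v(x,y)\neq 1-i$.
\end{list}
A \emph{pattern rule} $F$ assigns a value $F(A,t,\bar a)$ to each pattern $A$ with
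elements $t,\bar a$, where $\bar a$ has a fixed length. We require that
\begin{list}{}{}
\item[(R1)] the value depend only on the isomorphism type of the subpattern
$\{o_0,o_1,t,\bar a\}$ with $t$ and $\bar a$ marked,
\item[(R2)] the value be monotone in the table of $A$, and
\item[(R3)] if $u$ is a blank and $F(A,u,\bar a)=i\in\{0,1\}$, then
$F(A,t,\bar a)\neq 1-i$ for all $t\in A$.
\end{list}
\end{definition}

By (R1) there are countably many pattern rules. In this section $D$ is the
countable set of formal expressions generated from $o_0$, $o_1$, and countably
infinitely many blanks by forming \emph{terms} $(F,\bar a)$. Define tables $v_n$ on
$D$ as follows. The columns of $o_0$, $o_1$, and the blanks are given by (P1). For
a term $y=(F,\bar a)$, put $v_0(t,y)=*$ and
$$
v_{n+1}(t,y)=
\begin{cases}
*&\text{if $t$ is a blank that occurs nowhere in $y$,}\\
F\bigl((D,v_n),t,\bar a\bigr)&\text{otherwise.}
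\end{cases}
$$
Each $(D,v_n)$ is a pattern by (R3), and the sequence increases by (R2). Its limit
$v$ makes $D$ a pattern. By (R1), the displayed equation holds with $v$ on both
sides.

\begin{lemma}\label{random}
There is a total table $e$ with $v\sq e$ and the following property. Let
$B\subseteq D$ be finite. Then any choice of answers for $e(d,d)$, for $e(b,d)$ with
$b\in B$, and for $e(d,b)$ with $b\in B\setminus\{o_0,o_1\}$, is realized by some
$d\notin B$.
\end{lemma}

\begin{proof}
Treat the countably many demands in turn. For each, take a blank $d$ that occurs in
no element of $B$ and was not involved in any earlier step. The entries to be
prescribed are $*$ in $v$ and are still unassigned, so we may assign them as
demanded. Complete $e$ in any way above~$v$.
\end{proof}

Fix such an $e$. A \emph{reading} of a finite pattern $A$ is an answer-preserving
map $A\to(D,e)$ that sends $o_i$ to $o_i$ and is injective on the elements that are
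not blanks. The closed sets are the finite subsets of $D$ containing $o_0$
and~$o_1$, with the patterns induced by $v$. This defines a frame.

\begin{lemma}\label{patternread}
Let $A$ be a finite pattern.
\begin{list}{}{}
\item[(i)] Every reading of a subpattern extends to $A$. In particular, $A$ has a
reading.
\item[(ii)] If $v(t,y)=*$ and $i\in\{0,1\}$, then some reading has $e(ht,hy)=i$.
\item[(iii)] If $u\in A$ is a blank and $t\in A$, then some reading has $hu=ht$.
\end{list}
\end{lemma}

\begin{proof}
$(i)$ It is enough to extend a reading $h$ of $A\setminus\{c\}$ to $c$. Use
Lemma~\ref{random} to choose $d$ outside the range of $h$ with $v(c,c)\sq e(d,d)$,
$v(a,c)\sq e(ha,d)$, and $v(c,a)\sq e(d,ha)$ for all $a\neq c$. The demands on
$e(ha,d)$ are compatible: if $ha=ha'$ with $a\ne a'$, then $a$ or $a'$ is a blank,
and (P2) applies. The demand on $e(d,ha)$ is empty if $a$ is a blank, and automatic
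if $a$ is $o_0$ or $o_1$. The remaining elements $ha$ differ from one another and
from $o_0$ and $o_1$. So $d$ exists, and we send $c$ to $d$. For the last claim,
start from the subpattern $\{o_0,o_1\}$.

$(ii)$ Change the entry at $(t,y)$ to $i$, and declare that no element is a blank.
The result is a pattern, and any reading of it will do.

$(iii)$ Assume $u\neq t$. Delete $u$, and replace $v(t,y)$ by $v(u,y)$ whenever the
latter is an answer. By (P2) no answer is lost. Declare that no element is a blank,
take a reading $h$ of the resulting pattern, and put $hu=ht$.
\end{proof}

\begin{theorem}\label{classical}
The theory $\MCA+\Ext+\BF$ is consistent over~{\rm T}.
\end{theorem}

\begin{proof}
By Lemma~\ref{random} and (P1), the table $e$ is extensional. So $\Ext$ is valid.
The forth property is Lemma~\ref{patternread}$(i)$. If a blank $u$ occurs in no
element of a closed set $A$, then its only answers in $A\cup\{u\}$ are
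$v(u,o_i)=i$. So a reading of $A$ can be extended by sending $u$ anywhere. This
gives the back property, and hence $\BF$. By Lemma~\ref{patternread}$(ii)$,
$\val{t\in y}=v(t,y)$.

Given $\varphi$, define $F_\varphi(A,t,\bar a)$ as in the proof of
Theorem~\ref{main}, with $h$ ranging over the readings of the subpattern
$\{o_0,o_1,t,\bar a\}$. This is well defined by Lemma~\ref{patternread}$(i)$.
Conditions (R1) and (R2) are clear, and (R3) follows by applying
Lemma~\ref{patternread}$(iii)$ to $\{o_0,o_1,u,t,\bar a\}$. For $t$ and $\bar a$ in
$D$, Proposition~\ref{extras}$(i)$ gives
$\val{\varphi(t,\bar a)}=F_\varphi(D,t,\bar a)$.

Fix $\bar a$. By (R1), all blanks $u$ that occur nowhere in $\bar a$ give the same
value $i=F_\varphi(D,u,\bar a)$. If $i=*$, then $t\mapsto\val{\varphi(t,\bar a)}$ is
the column of the term $(F_\varphi,\bar a)$. Suppose that $i$ is an answer. Since
$u$ can be sent anywhere, $\varphi(d,h\bar a)$ has truth value $i$ for every
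$d\in D$ and every reading $h$ of $\{o_0,o_1,\bar a\}$. So
$\val{\varphi(t,\bar a)}=i$ for all $t$, and this is the column of $o_i$. Now apply
Propositions~\ref{criterion} and~\ref{sound}.
\end{proof}


\section{Transitivity}\label{s11}

The readings used so far turn known facts into true facts. To obtain S4 we use
readings that turn known facts into known facts. A program must then be allowed to
search the whole table for evidence, and we must show that new programs do not
disturb old answers.

An \emph{embedding} of tables is an injection that preserves answers. A
\emph{search rule} is defined as in Definition~\ref{rule}, with finite tables and
embeddings in place of finite records and morphisms. There are at most $\fc$ search
rules. For an infinite table $X$, let $F(X,t,\bar a)$ be the answer $i$ if
$F(A,t,\bar a)=i$ for some finite $A\subseteq X$, and $*$ if there is no such
answer. This is well defined, since any two finite subsets lie in a third. In this
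section programs use search rules.

\begin{lemma}\label{base}
There are a set $G$ of size $\fc$, containing no ordinals, and a function
$\gamma:(G\cup\fc^+)\times G\to\{0,1\}$ with the following property. Let
$B\subseteq G\cup\fc^+$ be finite. Then any choice of answers for $\gamma(g,g)$, for
$\gamma(b,g)$ with $b\in B$, and for $\gamma(g,b)$ with $b\in B\cap G$, is realized
by some $g\in G\setminus B$.
\end{lemma}

\begin{proof}
By the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{engelking}, a product
of at most $2^{\fc}$ two-point discrete spaces has a dense subset of size at most
$\fc$. So there is a set $H$ of $\fc$ functions $\fc^+\to\{0,1\}$ such that every
finite partial function extends to a member of~$H$. Build $G$ in $\omega$ rounds. In
each round, add a new point $g$ for every $f\in H$, every finite set $B$ of points
from earlier rounds, and every choice of answers for the pairs $(g,g)$, $(b,g)$,
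$(g,b)$ with $b\in B$. Let $\gamma$ take these values, and put
$\gamma(\alpha,g)=f(\alpha)$ for $\alpha<\fc^+$. Let all other values be~$0$.
\end{proof}

In particular, $\gamma$ is an extensional table on $G$, and every finite table
embeds in it.

Let $D=G\cup\lambda$ with $\lambda<\fc^+$, and let each $y<\lambda$ have a program
$(F_y,\bar a_y)$ over $G\cup y$. Call $X\subseteq D$ \emph{self-contained} if it
contains the parameters of each of its ordinals. We run the programs inside such a
set $X$ as follows. For $t\in X$, $g\in X\cap G$, and ordinals $y\in X$, put
$$
v^n_X(t,g)=\gamma(t,g),\qquad v^0_X(t,y)=*,\qquad
v^{n+1}_X(t,y)=F_y\bigl((X,v^n_X),t,\bar a_y\bigr).
$$
These tables increase to a limit $v_X$. Each answer of a rule rests on finitely many
entries, so $v_X(t,y)=F_y((X,v_X),t,\bar a_y)$. Induction on $n$ gives two further
facts. If $X\subseteq Y$ are self-contained, then $v_X\sq v_Y$ on $X$. Also, every
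answer in $v_Y$ already appears in $v_X$ for some finite self-contained
$X\subseteq Y$.

The next proof is an induction on running time, in the spirit of
\cite[Theorem~9.5]{ab}.

\begin{lemma}\label{local}
Let $D'$ be obtained from $D$ by appending further ordinals with programs. Then
every finite subtable $A$ of $(D',v_{D'})$ has an embedding into $(D,v_D)$ that
fixes $A\cap D$ pointwise. Consequently $v_{D'}$ and $v_D$ agree on $D$, and
$F(D',t,\bar a)=F(D,t,\bar a)$ for every search rule $F$ and all $t,\bar a$ in~$D$.
\end{lemma}

\begin{proof}
Choose a finite self-contained $X\supseteq A$ such that $v_X$ agrees with $v_{D'}$
on $A$. Define an injection $h:X\to D$ that fixes $X\cap D$ by sending the elements
of $X\setminus D$ into $G$, one at a time. By Lemma~\ref{base}, we can arrange that
$$
v_X(x,y)\sq\gamma(hx,hy)\qquad\text{whenever } x,y\in X \text{ and } hy\in G.
$$
We show by induction on $n$ that $h$ embeds $(X,v^n_X)$ in $(D,v_D)$. Only the
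columns of the ordinals $y\in X\cap D$ remain to be checked, and they have no
answers when $n=0$. The map $h$ fixes such a $y$ and its parameters. So the
induction hypothesis gives
$$
v^{n+1}_X(x,y)=F_y\bigl((X,v_X^n),x,\bar a_y\bigr)\sq
F_y\bigl((D,v_D),hx,\bar a_y\bigr)=v_D(hx,hy).
$$
Thus $h$ embeds $(X,v_X)$, and hence $A$. It follows that any answer about elements
of $D$ given in $D'$, by the table or by a search rule, is also given in $D$. The
converse holds because $v_D\sq v_{D'}$ on~$D$.
\end{proof}

\begin{theorem}\label{s4thm}
The theory $\MCA+\MExt+\LNI$ is consistent over~{\rm S4}.
\end{theorem}

\begin{proof}
Call $D$ a \emph{search library} if $v_D$ is extensional. The set $G$ is one. By
Lemma~\ref{local}, the union of a nonempty chain of at most $\fc$ search libraries
is a search library. By the same lemma, if $t\mapsto F(D,t,\bar a)$ is not a column
of a search library $D$, then appending the program $(F,\bar a)$ gives a search
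library. With these facts, the proof of Theorem~\ref{complete} applies unchanged.
So there is a search library $D$ in which every function $t\mapsto F(D,t,\bar a)$
is a column.

Let $e$ be any total table above $v_D$. Let all finite sets be closed, and let the
readings of $A$ be the embeddings of $(A,v_D)$ into $(D,v_D)$. This is a frame. By
Proposition~\ref{extras}, it validates $\LNI$ and $\Box\varphi\to\Box\Box\varphi$.
Every finite table embeds in $(D,v_D)$, so the argument of Lemma~\ref{atomic} gives
$\val{t\in y}=v_D(t,y)$.

Given $\varphi$, define $F_\varphi$ on finite tables as in the proof of
Theorem~\ref{main}, with $h$ ranging over embeddings into $(D,v_D)$. This is a
search rule. By Definition~\ref{truth},
$\val{\varphi(t,\bar a)}=F_\varphi(D,t,\bar a)$. Now apply
Propositions~\ref{criterion} and~\ref{sound}.
\end{proof}


\section{Paradoxical Principles}\label{s12}

We turn to three ways of strengthening these theories that lead to contradiction.
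The arguments are short variations on familiar paradoxes. We include them to mark
the limits of the theorems above, and claim no priority for them.

\begin{theorem}\label{extlni}
The theory $\MCA+\Ext+\LNI$ is inconsistent over~{\rm T}.
\end{theorem}

\begin{proof}
Let $r$ be a witness for $t\notin t$, and let $\psi$ be $r\in r$. Then
$\Box\psi\leftrightarrow\Box\neg\psi$. What is known is true, so both sides are
false.

Let $y_0$, $y_1$, and $y$ be witnesses for $t\ne t$, for $t=r$, and for
$t=r\wedge\psi$, respectively. If $t\neq r$, then $\Box\,t\neq r$ by $\LNI$, so $t$
belongs to none of the three. Also $\Box\, r\notin y_0$ and $\Box\, r\in y_1$.
Hence $y$ has the same members as $y_0$ or $y_1$, and by $\Ext$ it is equal to one
of them. So $\Box\, r\notin y$ or $\Box\, r\in y$. By the choice of $y$, this gives
$\Box\neg\psi$ or $\Box\psi$, a contradiction.
\end{proof}

\begin{corollary}\label{classify}
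Consider a theory over {\rm T} consisting of $\MCA$, at most one of $\Ext$ and
$\MExt$, and any selection from $\BF$ and $\LNI$. It is consistent if and only if
its axioms do not include both $\Ext$ and $\LNI$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{main}, \ref{classical}, and~\ref{extlni}.
\end{proof}

The logic S4.2 adds to S4 the scheme $\Diamond\Box\varphi\to\Box\Diamond\varphi$.
It is contained in S5, so the following includes \Kra's inconsistency result.

\begin{theorem}\label{s42}
The scheme $\MCA$ is inconsistent over~{\rm S4.2}.
\end{theorem}

\begin{proof}
Let $r$ be a witness for $\neg\Diamond\Box\, t\in t$, and let $\psi$ be $r\in r$.
Then
$$
\Box\psi\leftrightarrow\Box\neg\Diamond\Box\psi
\qquad\text{and}\qquad
\Box\neg\psi\leftrightarrow\Box\Diamond\Box\psi.
$$
In T the two sides of each biconditional are incompatible, so all four are false.
Thus $\Diamond\Diamond\Box\psi$ holds and $\Box\Diamond\Box\psi$ fails. In S4 the
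former implies $\Diamond\Box\Box\psi$, and in S4.2 this implies
$\Box\Diamond\Box\psi$.
\end{proof}

Finally, necessitation makes it known that each formula has a witness. One might
expect that some particular set is known to be a witness. This leads to the knower
paradox of Kaplan and Montague~\cite{km}.

\begin{theorem}\label{knower}
The scheme obtained from $\MCA$ by replacing $\exists y\,\forall t$ with
$\exists y\,\Box\,\forall t$ is inconsistent over~{\rm T}.
\end{theorem}

\begin{proof}
Apply the scheme to $\neg\Box\,t\in t$ to obtain a set $r$. Let $\psi$ be $r\in r$,
and let $\theta$ be $\Box\psi\leftrightarrow\Box\neg\Box\psi$. Then $\Box\theta$
holds, and hence so does $\theta$. Now T proves $\theta\to\neg\Box\psi$, so it
proves $\Box\theta\to\Box\neg\Box\psi$. Thus $\neg\Box\psi$ and $\Box\neg\Box\psi$
both hold, contradicting~$\theta$.
\end{proof}

This is the counterpart of the paradoxical rules of~\cite{ab}, several of which are
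valid for a library but cannot be placed in it. It explains why a record lists the
answers and defaults of a set, but omits its program.


\section{Conclusion}\label{s13}

\Kra's comprehension scheme is consistent in the logic for which it was proposed,
with no restriction on its formulas or on necessitation. Over that logic,
Corollary~\ref{classify} determines exactly when either form of extensionality can
be combined with the Barcan formula and the necessity of distinctness.

Two questions are not settled here. The first is whether $\MCA$ is consistent over
S4 together with the Barcan formula. The frame of Section~\ref{s9} obtains $\BF$ from
readings that need only turn known facts into true ones, while the frame of
Section~\ref{s11} obtains transitivity without providing the back property.

The second concerns consistency strength. Our proof of Theorem~\ref{main} provides
for all monotone rules, and so avoids having to compute the rule belonging to a
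given formula. A model that used only recursive rules would be closer still to
algorithmic logic, and might show that the consistency of the theory follows from
that of Peano arithmetic.


\end{document}
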